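# Ginibre statistics for full rank non-Hermitian deformations of the GUE and of Wigner matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G_N$ be a GUE matrix and let $A_N$ be a deterministic complex matrix whose anti-Hermitian part is not close to a scalar. We prove that the eigenvalues of $G_N+A_N$ have the local statistics of the complex Ginibre ensemble, in the bulk and at regular edge points. In the bulk, $G_N$ may be replaced by a complex Wigner matrix with smooth entries. In particular, this determines the local statistics of resonances in the standard model of an open chaotic system without time reversal symmetry, when the number of channels is proportional to $N$. The matrix $A_N$ need not be normal and need not converge. The results are expressed through an $N$-dependent planar version of Biane's subordination map.

## 1 Introduction and results

### 1.1 Motivations

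The resonances of an open chaotic quantum system are modelled by the eigenvalues of $W_N-i\Gamma_N$. Here $W_N$ is a Hermitian random matrix describing the closed system, and $\Gamma_N\ge 0$ is a deterministic matrix whose rank is the number of open channels. We study the more general deformation $W_N+A_N$, where $A_N$ is any complex matrix.

When the rank of $\Gamma_N$ is fixed, all but finitely many eigenvalues stay close to the real axis. For the GUE, Fyodorov and Khoruzhenko [10] computed their limiting correlation functions. They found Ginibre-like statistics when the number of channels is sent to infinity after $N$.

When the rank is proportional to $N$, the eigenvalues fill a two-dimensional region. For equivalent channels, its shape and the mean density were found by Haake, Izrailev, Lehmann, Saher and Sommers [13]. The corresponding Brown measures were computed in general by Hall and Ho [14] and by Zhong [21]. Ginibre statistics have long been expected on the local scale in this regime; see the review [11]. To our knowledge this has not been proved, even when $W_N$ is a GUE matrix and $\Gamma_N$ is a multiple of a projection.

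Much more is known when the noise itself is non-Hermitian. For independent entries, universality was proved under four matching moments in [19], at the edge in [6], and in the bulk by Maltsev and Osman [16]; see also [7]. Deformations of the Ginibre ensemble are treated in [1, 15, 20], the edge of deformed matrices with independent entries in [4], and weakly non-Hermitian elliptic matrices in [17]. All these works use randomness in both the Hermitian and the anti-Hermitian part. In our model the anti-Hermitian part is frozen, so no Ginibre component can be extracted. The recent universality theorem for polynomials in Wigner matrices [12] concerns self-adjoint polynomials.

Our approach comes from the work of Capitaine and Péché [5] on the case of Hermitian $A_N$. They place the saddle point according to the free convolution of the semicircle law with the spectral measure of $A_N$ itself, rather than with its limit. They control the integrand globally along Biane's curve of critical points [2], using the monotonicity of its parametrization. We show that the planar version of this parametrization is strongly monotone, and that this controls the integrals over eigenvectors which now replace the contour integrals. The resulting estimates are uniform in $A_N$. They can therefore be applied conditionally on a random deformation, which is how we reach Wigner matrices.

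Several other ideas are borrowed. The scheme of successive deflations, a duality formula and the Harish-Chandra–Itzykson–Zuber integral is that of [16]. Deflation goes back to [8], and the duality is a variant of that of Brézin and Hikami [3]. Section 4.3 uses the reverse heat flow of [9] and the method of characteristics as in [18].

### 1.2 Model and results

We write $\operatorname{tr}=N^{-1}\operatorname{Tr}$, $\operatorname{Re}A=(A+A^*)/2$ and $\operatorname{Im}A=(A-A^*)/2i$. All GUE matrices, whatever their size, are normalized by $\mathbb E|G_{ij}|^2=1/N$. We consider
$$X_N=G_N+A_N,$$
where $G_N$ is an $N\times N$ GUE matrix and $A_N$ is deterministic. For a parameter $K\ge2$, we assume:

- $(H_1)$ $\|A_N\|\le K$.
- $(H_2)$ $\operatorname{tr}(\operatorname{Im}A_N-\operatorname{tr}\operatorname{Im}A_N)^2\ge 1/K$.

Some condition like $(H_2)$ is needed, since the spectrum lies on a line when $\operatorname{Im}A_N$ is scalar.

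For $\zeta\in\mathbb C$, put $B=A_N-\zeta$ and
$$v_N(\zeta)=\inf\{v>0:\operatorname{tr}(B^*B+v^2)^{-1}\le1\},$$
$$R=(B^*B+v_N(\zeta)^2)^{-1},\qquad \Psi_N(\zeta)=\zeta-\operatorname{tr}RB^*.$$
For Hermitian $A_N$ and real $\zeta$ these are Biane's functions. The planar version appears in [21]. We show in Section 2 that $\Psi_N$ is a homeomorphism of $\mathbb C$ and that
$$\sigma_N=-\partial_{\bar z}\Psi_N^{-1}$$
is positive on $\Omega_N=\Psi_N(\{v_N>0\})$. The function $\sigma_N/\pi$ is the deterministic equivalent of the eigenvalue density.

Let $\lambda_1,\dots,\lambda_N$ be the eigenvalues of $X_N$. For $f\in C_c(\mathbb C^k)$ and $z,c\in\mathbb C$, set
$$\mathcal I_N(f;z,c)=\mathbb E\sum_{i_1,\dots,i_k\text{ distinct}}f\big(c(\lambda_{i_1}-z),\dots,c(\lambda_{i_k}-z)\big).$$
The bulk and edge Ginibre kernels are
$$\mathsf K_{\rm b}(\omega,\omega')=\frac1\pi e^{\omega\bar\omega'-|\omega|^2/2-|\omega'|^2/2},\qquad \mathsf K_{\rm e}(\omega,\omega')=\frac12\operatorname{erfc}\Big(\frac{\omega+\bar\omega'}{\sqrt2}\Big)\mathsf K_{\rm b}(\omega,\omega').$$

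We begin with the bulk.

**Theorem 1.1.** *For every $k$ there is $\epsilon>0$ with the following property. Assume $(H_1)$ and $(H_2)$ with $K=N^\epsilon$, and let $z_N=\Psi_N(\zeta_N)$, where $v_N(\zeta_N)\ge1/K$. Then, for every $f\in C_c(\mathbb C^k)$,*
$$\mathcal I_N\big(f;z_N,\sqrt{N\sigma_N(z_N)}\big)\longrightarrow\int_{\mathbb C^k}f(\omega)\det[\mathsf K_{\rm b}(\omega_i,\omega_j)]_{i,j=1}^k\,d\omega.\tag{1.1}$$
*The convergence is uniform over all such $A_N$ and $z_N$.*

Next we consider the edge. Let $\zeta_N$ be such that $B=A_N-\zeta_N$ is invertible and
$$\operatorname{tr}(B^*B)^{-1}=1,\qquad\|B^{-1}\|\le K,\qquad|\operatorname{tr}B^{-1}(B^*)^{-2}|\ge1/K.\tag{1.2}$$
Then $z_N=\Psi_N(\zeta_N)$ is a smooth boundary point of $\Omega_N$. Denote by $\mathbf n_N\in\mathbb C$ the outward unit normal there, and by $\sigma_N(z_N)$ the limit of $\sigma_N$ from the inside.

**Theorem 1.2.** *Assume $(H_1)$, $(H_2)$ and (1.2) with a fixed $K$. Then, for every $k$ and $f\in C_c(\mathbb C^k)$,*
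$$\mathcal I_N\big(f;z_N,\bar{\mathbf n}_N\sqrt{N\sigma_N(z_N)}\big)\longrightarrow\int_{\mathbb C^k}f(\omega)\det[\mathsf K_{\rm e}(\omega_i,\omega_j)]_{i,j=1}^k\,d\omega.$$

Our last theorem concerns non-Gaussian noise.

- $(H_3)$ $W_N$ is Hermitian. The variables $\sqrt NW_{ii}$, $\sqrt{2N}\operatorname{Re}W_{ij}$ and $\sqrt{2N}\operatorname{Im}W_{ij}$, $i<j$, are i.i.d. with mean $0$, variance $1$ and finite moments of all orders. Their density is $e^{-V}$, where $V$ is smooth and each derivative of $V$ has at most polynomial growth.

**Theorem 1.3.** *Assume $(H_1)$, $(H_2)$ and $v_N(\zeta_N)\ge1/K$ with a fixed $K$, and assume $(H_3)$. Then (1.1) holds for the eigenvalues of $W_N+A_N$, for every $k$ and $f\in C_c(\mathbb C^k)$.*

**Remark 1.1.** Suppose that $A_N$ is bounded and converges in $*$-moments to an operator $a$ with $\operatorname{Im}a$ not scalar. Define $v,\Psi$ from $a$, and let $z=\Psi(\zeta)$ with $v(\zeta)>0$. Then $v_N(\zeta)\to v(\zeta)$ and $\Psi_N(\zeta)\to z$. By Proposition 2.2, $\Psi_N^{-1}(z)\to\zeta$, and Theorems 1.1 and 1.3 apply at the fixed point $z_N=z$. No rate of convergence is required.

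The same conclusion holds conditionally on $A_N$ if it is random, independent of the noise, and satisfies these assumptions almost surely. Deformed Ginibre and elliptic ensembles are examples.

**Example 1.1.** Let $A_N=-i\theta\Pi_N$, where $\theta>0$ and $\Pi_N$ is an orthogonal projection with $\operatorname{tr}\Pi_N\to\mu\in(0,1)$. For $z=x-iy$ with $0<y<\theta$, the limiting equations $\operatorname{tr}R=1$ and $\Psi(\zeta)=z$ give
$$\zeta=\frac x2-\frac i2\Big(\theta-\frac\mu y+\frac{1-\mu}{\theta-y}\Big),\qquad 4v^2=\frac{4\mu\theta}y-\Big(\theta+\frac\mu y-\frac{1-\mu}{\theta-y}\Big)^2-x^2.$$
Wherever the last expression is positive, the resonances have Ginibre statistics. Their density is that of [13]:
$$\frac\sigma\pi=\frac1{4\pi}\Big(\frac\mu{y^2}+\frac{1-\mu}{(\theta-y)^2}-1\Big).$$

We do not treat boundary points where the last condition of (1.2) fails, non-Gaussian noise at the edge, or real symmetric noise.

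Section 2 studies $\Psi_N$. Section 3 contains two saddle point estimates, one for eigenvectors and one for characteristic polynomials. In Section 4 we derive an exact formula for the correlation functions and prove the three theorems.

## 2 The deterministic equivalent

We drop the index $N$. The letter $C$ denotes a constant depending at most on $k$. We write $x\prec y$ if $|x|\le K^Cy$, and $x\succ y$ if $x\ge K^{-C}y$.

### 2.1 Local parameters

The equation $\operatorname{tr}(B^*B+r)^{-1}=1$ has a unique solution $r(\zeta)>-\lambda_{\min}(B^*B)$. This solution is real analytic in $\zeta$, at most $1$, and negative for $|\zeta|>K+1$. We have $v^2=\max(r,0)$. Hence $v$, $R$ and $\Psi$ are continuous, and $r$ has finitely many zeros on any line.

Suppose that $r(\zeta)\ge0$. Then $\operatorname{tr}R=1$, $\|B\|\prec1$ and $R\succ1$. Put $\tilde R=(BB^*+v^2)^{-1}$, so that $BR=\tilde RB$. Put also $\langle Y,Y'\rangle=\operatorname{tr}RYRY'$, and define
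$$m=\operatorname{tr}RB,\quad\alpha=\langle1,1\rangle,\quad\beta=\langle1,B\rangle,\quad\gamma=\langle B,B\rangle,\quad\tau=v^2\operatorname{tr}R\tilde R,$$
$$\kappa=\gamma-\beta^2/\alpha,\qquad\sigma_0=\tau+|\beta|^2/\alpha,\qquad D=|1-\kappa|^2-\sigma_0^2.$$
Thus $\Psi(\zeta)=\zeta-\bar m$. Since $BRB^*=1-v^2\tilde R$,
$$\langle B,B^*\rangle=1-\tau,\qquad2\langle\operatorname{Im}B,\operatorname{Im}B\rangle=1-\tau-\operatorname{Re}\gamma.\tag{2.1}$$
For Hermitian $Y$, write $\|Y\|_R^2=\langle Y,Y\rangle$. By $(H_1)$ and $(H_2)$, for real $x,y$,
$$\|x\operatorname{Im}B+y\|_R^2\succ\operatorname{tr}(x\operatorname{Im}B+y)^2\succ x^2+y^2.\tag{2.2}$$

**Lemma 2.1.** *If $r(\zeta)\ge0$, then $1-\operatorname{Re}\kappa-\sigma_0\succ1$, $D\succ1$ and $dr=2\operatorname{Re}(\bar\beta\,d\zeta)/\alpha$. If $r(\zeta)>0$, then*
$$d\Psi=(1-\bar\kappa)\,d\zeta+\sigma_0\,d\bar\zeta.\tag{2.3}$$

**Proof.** By (2.1),
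$$1-\operatorname{Re}\kappa-\sigma_0=2\|\operatorname{Im}B\|_R^2-2(\operatorname{Im}\beta)^2/\alpha=2\min_{y\in\mathbb R}\|\operatorname{Im}B-y\|_R^2.$$
The two lower bounds follow from (2.2).

With $R=(B^*B+r)^{-1}$, we have $dR=R(B^*d\zeta+B\,d\bar\zeta-dr)R$. The relation $\operatorname{tr}dR=0$ gives $dr$. Then
$$dm=-\tau\,d\zeta+\gamma\,d\bar\zeta-\beta\,dr=-\sigma_0\,d\zeta+\kappa\,d\bar\zeta,$$
which gives (2.3). $\square$

### 2.2 Monotonicity

The following is the planar counterpart of Biane's monotonicity theorem.

**Proposition 2.2.** *For all $\zeta,\zeta'\in\mathbb C$,*
$$\operatorname{Re}\big[\overline{(\zeta-\zeta')}(\Psi(\zeta)-\Psi(\zeta'))\big]\succ|\zeta-\zeta'|^2,\qquad v(\zeta)^2-v(\zeta')^2\prec|\zeta-\zeta'|.$$
*In particular, $\Psi$ is a homeomorphism of $\mathbb C$.*

**Proof.** We integrate along the segment $[\zeta',\zeta]$. Where $r>0$, Lemma 2.1 gives
$$\operatorname{Re}(d\bar\zeta\,d\Psi)\ge(1-\operatorname{Re}\kappa-\sigma_0)|d\zeta|^2\succ|d\zeta|^2.$$
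Where $r<0$, the map $\Psi=\zeta-\operatorname{tr}B^{-1}$ is holomorphic and $\operatorname{tr}(B^*B)^{-1}\le1$. Therefore
$$\operatorname{Re}\Psi'=1-\operatorname{Re}\operatorname{tr}B^{-2}\ge2\operatorname{tr}(\operatorname{Im}B^{-1})^2\ge2\|B\|^{-4}\operatorname{tr}(\operatorname{Im}B)^2.$$
This is $\succ1$ for $|\zeta|\le K+2$. For larger $\zeta$ we have $\operatorname{Re}\Psi'\ge3/4$. The first inequality follows.

The second follows from Lemma 2.1 and $|\beta|\le\alpha\|B\|$. Finally, $\Psi$ is continuous, injective and proper, hence a homeomorphism of the plane. $\square$

Inverting (2.3) gives
$$\sigma=\sigma_0/D.\tag{2.4}$$
At a point satisfying (1.2) we have $\tau=0$, $\beta=\operatorname{tr}B^{-1}(B^*)^{-2}$ and $\gamma=\operatorname{tr}(B^*)^{-2}$. The outward normal of $\{r>0\}$ has the direction of $-\beta$, and the derivative of $\Psi$ from the outside is $1-\bar\gamma\neq0$. Hence $\mathbf n$ has the direction of $-\beta(1-\bar\gamma)$.

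Put $\mathcal G(\zeta)=\operatorname{tr}\log(B^*B+v^2)-v^2$. Its derivative in the real direction is $2\operatorname{Re}(\Psi(\zeta)-\zeta)$, because $(\operatorname{tr}R-1)\,d(v^2)=0$. By Proposition 2.2, if $r(\zeta)\ge0$, then
$$\mathcal G(\zeta+h)\ge\mathcal G(\zeta)-2h\operatorname{Re}m-(1-K^{-C})h^2\qquad(h\in\mathbb R).\tag{2.5}$$

### 2.3 A Gaussian integral

Both saddle points of Section 3 are governed by the quadratic forms
$$\mathfrak q(a,b,\rho)=-\tfrac12\big[\alpha\rho^2+2i\rho(\bar\beta a+\beta b)+(1-\bar\gamma)a^2+(1-\gamma)b^2+2\tau ab\big],$$
$$\mathfrak p(x,y)=\frac{(1-\kappa)x^2+(1-\bar\kappa)y^2}{2D}-\sigma xy.$$

**Lemma 2.3.** *Suppose that $r(\zeta)\ge0$. On $\mathbb R^3$ we have $-\operatorname{Re}\mathfrak q\succ a^2+b^2+\rho^2$. For $x,y\in\mathbb C$,*
$$\int_{\mathbb R^3}e^{\mathfrak q(a,b,\rho)+ax+by}\,da\,db\,d\rho=\frac{(2\pi)^{3/2}}{\sqrt{\alpha D}}\,e^{\mathfrak p(x,y)}.$$

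**Proof.** By (2.1),
$$-2\operatorname{Re}\mathfrak q=\tfrac12\|\rho+2a\operatorname{Im}B\|_R^2+\tfrac12\|\rho-2b\operatorname{Im}B\|_R^2+\tau(a+b)^2,$$
so (2.2) gives the bound. Integration in $\rho$ leaves a Gaussian integral in $(a,b)$ with matrix $\begin{pmatrix}1-\bar\kappa&\sigma_0\\\sigma_0&1-\kappa\end{pmatrix}$. This matrix has positive definite real part and determinant $D>0$, which gives the formula. $\square$

## 3 Two saddle point estimates

In this section $\zeta=\zeta_N$ is as in Theorem 1.1 (the bulk case) or Theorem 1.2 (the edge case). In both cases the hypotheses hold with $K=N^\epsilon$ for large $N$, and we use this value in the notation $\prec$. We have $\operatorname{tr}R=1$ and $\|R\|\prec1$. Each of $\alpha,\sigma_0,D,\sigma$ lies between $K^{-C}$ and $K^C$.

Set $\delta=1/20$. We take $\epsilon$ so small that each of the finitely many powers $K^C$ below is at most $N^{1/100}$. A quantity is *negligible* if it is $O(e^{-cN^\delta})$ for some $c>0$. It remains so after multiplication by $e^{K^C}$.

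### 3.1 Statement of the estimates

Let $E\subset\mathbb C^N$ be a subspace of dimension $n\ge N-k$. Denote by $B_E$ the compression of $B$ to $E$. With the same $v$ as before, put
$$R_E=(B_E^*B_E+v^2)^{-1},\quad\tilde R_E=(B_EB_E^*+v^2)^{-1},\quad d(E)=\frac{\det(B_E^*B_E+v^2)}{\det(B^*B+v^2)}.$$
We call $E$ *good* if $d(E)\ge\frac12(\alpha\sigma_0)^{N-n}$. The two inverses will only be used for good $E$.

Let $du$ be the uniform probability measure on the unit sphere of $E$, and define
$$\nu_E(du)=\sqrt{\frac N{2\pi}}\frac{N^{n-1}}{(n-1)!}\det(B^*B+v^2)\,e^{-N(\|B_Eu\|^2+v^2)}\,du,$$
$$\Xi(u)=\sqrt N(u^*Bu-m),\qquad\chi(y)=\frac1{\sqrt{2\pi}}\int_{|t|\le N^\delta}e^{ty-t^2/2}\,dt.$$
The function $\chi$ is a truncation of $e^{y^2/2}$.

**Proposition 3.1.**

*(i) For every $E$ and every real $t$,*
$$\int e^{t\operatorname{Re}\Xi}\,d\nu_E\le N^Ce^{(1-K^{-C})t^2/2}.$$

*(ii) Let $E$ be good and $w=x+iy\prec1$. The image of $\chi(x+\operatorname{Re}\Xi)\,\nu_E$ under $\operatorname{Im}\Xi$ has a continuous density, whose value at $y$ is*
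$$\frac{2+o(1)}{(2\pi)^{3/2}\,d(E)\sqrt{\alpha D}}\,e^{\mathfrak p(w,\bar w)}.$$

*(iii) Let $E$ be good. Outside a set of $\nu_E$-measure at most $e^{-N^{2/5}}$,*
$$d(E\ominus u)=\alpha\sigma_0\,d(E)\,(1+O(N^{-1/5})).$$

Now let $n=N-k$ and $w\in\mathbb C^k$. Put $\ell_j=-\bar m+w_j/\sqrt N$ and $L=\operatorname{diag}(\ell_1,\dots,\ell_k,\bar\ell_1,\dots,\bar\ell_k)$. With $Q$ a GUE matrix of size $2k$, define
$$M_E(Q)=\operatorname{diag}(I_k\otimes B_E,I_k\otimes B_E^*)+iQ\otimes I_E,$$
$$\mathcal F_E(w)=\frac{N^{-k^2/2}e^{Nkv^2}}{\det(B^*B+v^2)^k}\,\mathbb E\big[e^{iN\operatorname{Tr}QL}\det M_E(Q)\big].$$
In the bulk case set $\omega_j=\sqrt\sigma\,w_j$ and $\mathsf K=\mathsf K_{\rm b}$. In the edge case set $\omega_j=\bar{\mathbf n}\sqrt\sigma\,w_j$ and $\mathsf K=\mathsf K_{\rm e}$. Write $\Delta(w)=\prod_{i<j}(w_i-w_j)$.

**Proposition 3.2.** *Let $\omega$ range over a fixed compact set. For every $E$ we have $|\mathcal F_E(w)|\le e^{K^C}$. If $E$ is good, then*
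$$|\Delta(w)|^2\mathcal F_E(w)=\frac{(2\pi)^{k/2}\,d(E)^k}{(\alpha D)^{k^2/2}\,\sigma^{k(k-1)/2}}\,e^{-\sum_j\mathfrak p(w_j,\bar w_j)}\Big(\pi^k\det[\mathsf K(\omega_i,\omega_j)]+o(1)\Big).$$

The error terms in both propositions are uniform in $A$, $\zeta$, $E$ and $w$.

### 3.2 Some technical lemmas

We use the following Schur complement identities. Let $T$ be invertible, let $\mathcal V$ be an isometry, and let $T'$ be the compression of $T$ to $(\operatorname{ran}\mathcal V)^\perp$. Then
$$\det T'=\det T\,\det(\mathcal V^*T^{-1}\mathcal V).\tag{3.1}$$
If this is nonzero, then
$$T'^{-1}\oplus0=T^{-1}-T^{-1}\mathcal V(\mathcal V^*T^{-1}\mathcal V)^{-1}\mathcal V^*T^{-1}.\tag{3.2}$$

**Lemma 3.3.** *Let $E$ be good. Then $R_E$ and $\tilde R_E$, extended by zero, differ from $R$ and $\tilde R$ by matrices of bounded rank and of norm $\prec1$. For a unit vector $u\in E$,*
$$\frac{d(E\ominus u)}{d(E)}=|u^*B_ER_Eu|^2+v^2(u^*R_Eu)(u^*\tilde R_Eu).\tag{3.3}$$

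**Proof.** Consider
$$S=\begin{pmatrix}B&iv\\iv&B^*\end{pmatrix},\qquad S^{-1}=\begin{pmatrix}RB^*&-ivR\\-iv\tilde R&BR\end{pmatrix}.\tag{3.4}$$
We have $\det S=\det(B^*B+v^2)$ and $(S^*S)^{-1}=\operatorname{diag}(R,\tilde R)$.

Let $\mathcal V$ have range $\mathbb C^2\otimes E^\perp$. The matrix $\mathcal V^*S^{-1}\mathcal V$ has bounded size, norm $\prec1$ and determinant $d(E)\succ1$. Its inverse therefore has norm $\prec1$, and (3.2) gives the first assertion. Applying (3.1) and (3.4) to $B_E$, with $\mathcal V=I_2\otimes u$, gives (3.3). $\square$

Consequently, passing to a good $E$ changes the normalized trace of any word of bounded length in $B,B^*,R,\tilde R$ by $\prec1/N$.

**Lemma 3.4.** *For every positive definite operator $T$ on $E$,*
$$\sqrt N\,\frac{N^{n-1}}{(n-1)!}\int e^{-Nu^*Tu}\,du\le\frac C{\det T}.$$

**Proof.** Computing $\int_Ee^{-\phi^*T\phi}d\phi$ in polar coordinates gives $\int(u^*Tu)^{-n}du=1/\det T$. For $q>0$ we have $e^{-Nq}\le(n/eN)^nq^{-n}$. The claim follows from Stirling's formula. $\square$

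**Lemma 3.5.** *Let $d$ be fixed, and let $\mathcal Q(x)=-\frac12x^{\mathsf T}Hx+\ell\cdot x$ on $\mathbb C^d$, where $H$ is symmetric, $\|H\|\prec1$, $|\ell|\prec1$ and $\operatorname{Re}H\succ1$. Let $\mathcal E$ be holomorphic and $O(N^{-1/5})$ on $\{\max_i|x_i|\le2N^\delta\}$. Then*
$$\int_{[-N^\delta,N^\delta]^d}e^{\mathcal Q}(1+\mathcal E)\,dx=(1+O(N^{-1/6}))\int_{\mathbb R^d}e^{\mathcal Q}\,dx.$$

**Proof.** The critical point $x_*=H^{-1}\ell$ has norm $\prec1$. Translate the cube by $i\operatorname{Im}x_*$. On the lateral faces, $\operatorname{Re}\mathcal Q\le-K^{-C}N^{2\delta}+K^CN^\delta$, so they contribute negligibly. The same is true of the Gaussian tails outside the cube, while the full Gaussian integral has modulus at least $e^{-K^C}$.

On the translated cube, $x-x_*$ is real. Hence the integral of $|e^{\mathcal Q}|$ there is at most
$$\big(|\det H|/\det\operatorname{Re}H\big)^{1/2}\,\Big|\int_{\mathbb R^d}e^{\mathcal Q}\Big|\prec\Big|\int_{\mathbb R^d}e^{\mathcal Q}\Big|.$$
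This bounds the contribution of $\mathcal E$. $\square$

### 3.3 Proof of Propositions 3.1 and 3.2

**Proof of Proposition 3.1.**

(i) We follow the curve $h\mapsto v(\zeta+h)$. Put
$$h=\frac t{2\sqrt N},\qquad\varrho=v(\zeta+h)^2+\frac1N,\qquad T=(B_E-h)^*(B_E-h)+\varrho.$$
On the unit sphere,
$$-N\|B_Eu\|^2+t\operatorname{Re}\Xi=-Nu^*Tu+N(h^2+\varrho-2h\operatorname{Re}m).$$
The matrices $T\oplus I$ and $(B-h)^*(B-h)+\varrho$ differ by bounded rank, and their spectra lie in $[1/N,K^C(1+h^2)]$. By interlacing,
$$e^{-N\varrho}\det T\ge N^{-C}(1+h^2)^{-C}e^{N\mathcal G(\zeta+h)}.$$
Lemma 3.4 now gives
$$\int e^{t\operatorname{Re}\Xi}d\nu_E\le N^C(1+h^2)^C\exp\big(N[\mathcal G(\zeta)-\mathcal G(\zeta+h)+h^2-2h\operatorname{Re}m]\big).$$
By (2.5), the exponent is at most $(2-K^{-C})Nh^2=(2-K^{-C})t^2/4$. The factor $(1+h^2)^C\le e^{Ct^2/N}$ is absorbed by increasing $C$.

(ii) Let $\phi$ be a centered complex Gaussian vector in $E$ with covariance $R_E/N$. Put $Z=\sqrt N(\|\phi\|^2-1)$ and $\Xi=\sqrt N(\phi^*B\phi-m)$. In polar coordinates, with $\delta_0$ the Dirac mass,
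$$\nu_E=\frac1{\sqrt{2\pi}\,d(E)}\,\delta_0(Z)\,\mathbb P(d\phi).$$
For $|t|\le N^\delta$ and real $s,\rho$, let $Y=t\operatorname{Re}B+is\operatorname{Im}B-i\rho$, and let $Y_E$ be its compression. Then
$$\Phi(t,s,\rho):=\mathbb E\,e^{t\operatorname{Re}\Xi+is\operatorname{Im}\Xi-i\rho Z}=\frac{e^{-\sqrt N\operatorname{tr}RY}}{\det(1-R_EY_E/\sqrt N)}.$$
For complex $t,s,\rho$ of modulus at most $2N^\delta$, Taylor's formula and Lemma 3.3 give
$$\Phi=e^{\langle Y,Y\rangle/2}(1+O(N^{-1/5})),\tag{3.5}$$
with a holomorphic error.

To bound the tails, put $T=R_E^{-1}-t\operatorname{Re}B_E/\sqrt N$. Its spectrum lies in $[K^{-C},K^C]$. We have
$$|\Phi(t,s,\rho)|=\Phi(t,0,0)\prod_i(1+\mu_i^2)^{-1/2},$$
where the $\mu_i$ are the eigenvalues of $N^{-1/2}T^{-1/2}(s\operatorname{Im}B_E-\rho)T^{-1/2}$. By (2.2), $\sum_i\mu_i^2\succ s^2+\rho^2$, while $\max_i\mu_i^2\prec(s^2+\rho^2)/N$. Hence at least $K^{-C}N$ of the $\mu_i^2$ are $\succ(s^2+\rho^2)/N$, and
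$$|\Phi(t,s,\rho)|\le\Phi(t,0,0)\Big(1+\frac{s^2+\rho^2}{K^CN}\Big)^{-N/K^C}.\tag{3.6}$$
Fourier inversion therefore applies. The required density is
$$\frac1{(2\pi)^3d(E)}\int_{|t|\le N^\delta}\int_{\mathbb R^2}e^{-t^2/2+tx-isy}\,\Phi(t,s,\rho)\,ds\,d\rho\,dt.$$

Write $t=a+b$ and $s=b-a$, so that $dt\,ds=2\,da\,db$ and $Y=aB^*+bB-i\rho$. By (2.1),
$$-\tfrac12t^2+tx-isy+\tfrac12\langle Y,Y\rangle=\mathfrak q(a,b,\rho)+aw+b\bar w.$$
By Lemma 2.3 and (3.5), the integrand at $s=\rho=0$ is at most $e^{K^C}$. So (3.6) shows that the region $\max(|s|,|\rho|)>N^\delta$ is negligible. On the remaining cube we apply (3.5), Lemma 3.5 and Lemma 2.3.

(iii) Let $T$ be Hermitian with $\|T\|\prec1$, and let $s=\pm N^{1/5}$. Lemma 3.4, applied to $R_E^{-1}-sT/\sqrt N$, gives
$$\int e^{s\sqrt N(u^*Tu-\operatorname{tr}R_ET)}d\nu_E\le\frac C{d(E)}\frac{e^{-s\sqrt N\operatorname{tr}R_ET}}{\det(1-sR_ET/\sqrt N)}\le e^{K^Cs^2}.$$
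Thus $|u^*Tu-\operatorname{tr}R_ET|\le N^{-1/4}$ outside a set of measure at most $e^{-2N^{2/5}}$.

Apply this to $R_E$, to $\tilde R_E$, and to the real and imaginary parts of $B_ER_E$. The right side of (3.3) becomes
$$|\beta|^2+\alpha\tau+O(K^CN^{-1/4})=\alpha\sigma_0(1+O(N^{-1/5})).\qquad\square$$

**Proof of Proposition 3.2.** Write $Q$ in $k\times k$ blocks $Q_{ij}$, and put
$$J(Q)=e^{-\frac N2\operatorname{Tr}Q^2+Nkv^2+iN\operatorname{Tr}QL}\,\frac{\det M_E(Q)}{\det(B^*B+v^2)^k}.$$

*Step 1: a global bound.* Let $M=M_{\mathbb C^N}(Q)$ and $\mathcal R=\operatorname{diag}(I_k\otimes R,I_k\otimes\tilde R)$. Block multiplication gives
$$M^*M=\mathcal R^{-1}+\Theta,\qquad\Theta=2\operatorname{diag}(Q_{11},-Q_{22})\otimes\operatorname{Im}B+(Q^2-v^2)\otimes I.$$
Put $Y=\mathcal R^{1/2}\Theta\mathcal R^{1/2}$ and $\mathsf e=\|Q_{11}\|+\|Q_{22}\|+\|Q^2-v^2\|$. By (2.2),
$$\|Y\|\prec\mathsf e,\qquad\operatorname{Tr}Y^2\succ N\mathsf e^2.$$
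Let $L_0$ be the value of $L$ at $w=0$. Since $\operatorname{tr}R=\operatorname{tr}\tilde R=1$ and $\operatorname{tr}RB=\operatorname{tr}\tilde RB=m$, we have the exact identity
$$\tfrac12\operatorname{Tr}Y=\tfrac N2\operatorname{Tr}Q^2-Nkv^2-\operatorname{Re}(iN\operatorname{Tr}QL_0).$$
This is where it matters that the saddle point is computed from $A_N$ itself.

The matrix $M_E^*M_E$ is bounded above by the compression of $M^*M=\mathcal R^{-1/2}(1+Y)\mathcal R^{-1/2}$. It follows that
$$|\det M_E|^2\prec\det\mathcal R^{-1}\,\det(1+Y'),$$
where $Y'$ is the compression of $Y$ to $\mathcal R^{-1/2}(\mathbb C^{2k}\otimes E)$. This subspace has codimension $2k^2$, so
$$\operatorname{Tr}Y'-\operatorname{Tr}Y\prec\mathsf e,\qquad\operatorname{Tr}Y'^2\succ N\mathsf e^2.$$
We use $\log(1+y)\le y-y^2/(2+2|y|)$ and $N\operatorname{Tr}Q(L-L_0)\prec\sqrt N\,\mathsf e$ to obtain
$$J(Q)\prec\exp\Big(K^C\sqrt N\,\mathsf e-\frac{N\mathsf e^2}{K^C(1+\mathsf e)}\Big).\tag{3.7}$$

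*Step 2: local coordinates.* Write
$$Q_{12}=PU,\qquad P=(v^2+\rho/\sqrt N)^{1/2},\qquad Q_{11}=a/\sqrt N,\qquad Q_{22}=U^*bU/\sqrt N.$$
Here $U$ is unitary, and $a,b,\rho$ are $k\times k$ Hermitian matrices with $\rho>-\sqrt Nv^2$. We use the Lebesgue measure associated with the inner product $\operatorname{Tr}xy$.

The matrix $U$ is Haar distributed. The matrix $P^2$ is independent of it and has the Wishart density $N^{k^2}e^{-N\operatorname{Tr}P^2}/Z_k$, where $Z_k=(2\pi)^{k(k-1)/2}\prod_{j<k}j!$. Hence
$$\mathcal F_E(w)=\frac1{(2\pi)^{k^2}Z_k}\,\mathbb E_U\int J\,da\,db\,d\rho.\tag{3.8}$$

Consider the cube in which all orthonormal coordinates of $a,b,\rho$ have modulus at most $N^\delta$. Since $\|\rho\|\le\sqrt N(\mathsf e+\mathsf e^2)$, we have $\mathsf e\ge cN^{\delta-1/2}$ outside this cube. By (3.7), that region is negligible. Inside the cube $|J|\le e^{K^C}$, which proves the first assertion.

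*Step 3: expansion.* Let $E$ be good. Conjugation by $\operatorname{diag}(I,U)$ removes $U$ from $M$ and $M_E$. On the cube, $M$ then differs from $k$ copies of the matrix $S$ of (3.4) by $\prec N^{\delta/2-1/4}$ in norm. By (3.1),
$$\det M_E=d(E)^k\,(1+O(N^{-1/5}))\det M.$$
With $\tilde b=PbP^{-1}$, the block determinant formula gives
$$\det M=\det\big[R^{-1}+N^{-1/2}(\rho+ia\otimes B^*+i\tilde b\otimes B)-N^{-1}\tilde ba\big].$$
We expand the logarithm to second order, using (2.1) and the fact that $P$ commutes with $\rho$:
$$\begin{aligned}\log\frac{\det M}{\det(B^*B+v^2)^k}={}&\sqrt N\operatorname{Tr}(\rho+i\bar ma+imb)-\tau\operatorname{Tr}a\tilde b\\&-\tfrac12\operatorname{Tr}\big[\alpha\rho^2+2i\rho(\bar\beta a+\beta b)-\bar\gamma a^2-\gamma b^2\big]+O(N^{-1/5}).\end{aligned}\tag{3.9}$$

In the bulk case $\tilde b-b\prec N^{2\delta-1/2}$. The remainder in (3.9) is then $\prec N^{3\delta-1/2}$, and $\tilde b$ may be replaced by $b$. The cube lies in the domain of integration, and these expansions hold, holomorphically, on the complex polydisc of radius $2N^\delta$.

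In the edge case $\tau=0$, so $\tilde b$ disappears from (3.9). To bound the remainder, expand $\log\det M$ directly around $Q=0$, using $\|B^{-1}\|\prec1$. This power series in $a/\sqrt N$, $b/\sqrt N$ and $P$ is even in $P$. Give $P$ weight $1/2$ and the other two variables weight $1$. By homogeneity, the terms of weight at most $2$ are those displayed in (3.9). The others sum to $\prec N^{3\delta-1/2}$.

Identify $w$ with $\operatorname{diag}(w_1,\dots,w_k)$ and put $w'=U\bar wU^*$. The terms of order $\sqrt N$ cancel in $J$. In both cases we obtain
$$J=d(E)^k\exp\operatorname{Tr}\big[\mathfrak q(a,b,\rho)+iaw+ibw'\big]\,(1+O(N^{-1/5})).\tag{3.10}$$

*Step 4: the bulk.* We apply Lemma 3.5, and then Lemma 2.3 in each of the $k^2$ coordinates. For each $U$,
$$\int J\,da\,db\,d\rho=(1+o(1))\,d(E)^k\,\frac{(2\pi)^{3k^2/2}}{(\alpha D)^{k^2/2}}\,e^{-\operatorname{Tr}\mathfrak p(w,w')}.$$
Moreover,
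$$-\operatorname{Tr}\mathfrak p(w,w')=-\sum_j\mathfrak p(w_j,\bar w_j)-\sum_j|\omega_j|^2+\sigma\operatorname{Tr}ww',$$
and the last two terms are bounded. The Harish-Chandra–Itzykson–Zuber formula states that, for diagonal $x$ and $y$,
$$\mathbb E_Ue^{\operatorname{Tr}xUyU^*}=\Big(\prod_{j<k}j!\Big)\frac{\det[e^{x_iy_j}]}{\Delta(x)\Delta(y)}.\tag{3.11}$$
Inserting these formulas in (3.8) proves the bulk statement.

*Step 5: the edge.* Now all parameters are bounded, and the constant in Lemma 2.3 is independent of $N$. The error in (3.10) therefore contributes $o(1)$ directly. We are left with the Gaussian integral of Step 4, restricted to $\rho>0$.

Integration in $a$ and $b$ gives a factor independent of $\rho$ and $U$, multiplied by
$$\exp\operatorname{Tr}\big[-\tfrac12\alpha'\rho^2+\rho(\eta w+\bar\eta w')\big],$$
where
$$\eta=\frac{\bar\beta}{1-\bar\gamma},\qquad\alpha'=\alpha+2\operatorname{Re}\frac{\beta^2}{1-\gamma}=\frac{\alpha D}{|1-\gamma|^2}.$$
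Diagonalize $\rho$, apply (3.11) twice, and use Andréief's identity. For $I=\mathbb R$ or $I=(0,\infty)$, the integral over $U$ and over $\rho$ with spectrum in $I$, multiplied by $|\Delta(w)|^2$, is a constant independent of $I$ times
$$\det\Big[\int_Ie^{-\alpha'x^2/2+x(\eta w_i+\bar\eta\bar w_j)}\,dx\Big].$$
The case $I=\mathbb R$ is the integral computed in Step 4. Passing to $I=(0,\infty)$ multiplies the $(i,j)$ entry by
$$\tfrac12\operatorname{erfc}\big(-(\eta w_i+\bar\eta\bar w_j)/\sqrt{2\alpha'}\big).$$
Finally, $|\eta|^2/\alpha'=|\beta|^2/(\alpha D)=\sigma$ and $\mathbf n=-\bar\eta/|\eta|$. Hence $-\eta w_j/\sqrt{\alpha'}=\omega_j$, and $\mathsf K_{\rm b}$ is replaced by $\mathsf K_{\rm e}$. $\square$

## 4 Proofs of Theorem 1.1, Theorem 1.2 and Theorem 1.3

### 4.1 Correlation functions

Set $E_0=\mathbb C^N$ and $E_j=E_{j-1}\ominus u_j$, where $u_j$ is a unit vector of $E_{j-1}$.

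**Proposition 4.1.** *Let $z=\Psi(\zeta)$, with $\zeta$ as in Section 3. For $F\in C_c(\mathbb C^k)$,*
$$\mathcal I_N(F;z,\sqrt N)=\int F(w)\,|\Delta(w)|^2\mathcal F_{E_k}(w)\prod_{j=1}^ke^{(x_j+\operatorname{Re}\Xi(u_j))^2/2}\,\nu_{E_{j-1}}(du_j)\,dx_j,\tag{4.1}$$
*where $x_j\in\mathbb R$ and $w_j=x_j+i\operatorname{Im}\Xi(u_j)$.*

**Proof.** We first remove one eigenvalue. Let $X=A+G$ have size $n$. Its eigenvalues are almost surely simple, since the discriminant is a nonzero polynomial in $G$.

For a unit vector $u$, put $P_u=1-uu^*$. The blocks $g=u^*Gu$, $P_uGu$ and $G'=P_uGP_u$ are independent. The vector $u$ is an eigenvector exactly when $P_uGu=-P_uAu$. Its eigenvalue is then $\lambda=u^*Au+g$, and the other eigenvalues are those of $X'=A_{u^\perp}+G'$.

Differentiating the constraint in a direction $\dot u\perp u$ gives $P_u\dot Gu=-(X'-\lambda)\dot u$. Hence the map $([u],g,G')\mapsto G$ has Jacobian $|\det(X'-\lambda)|^2$. The density of $P_uGu$ at $-P_uAu$ is $(N/\pi)^{n-1}e^{-N\|P_uAu\|^2}$, and $\mathbb{CP}^{n-1}$ has volume $\pi^{n-1}/(n-1)!$. By the area formula, for every nonnegative $\varphi$,
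$$\mathbb E\sum_i\varphi\big(\lambda_i,\{\lambda_j\}_{j\ne i}\big)=\frac{N^{n-1}}{(n-1)!}\int e^{-N\|P_uAu\|^2}\,\mathbb E_{g,G'}\big[|\det(X'-\lambda)|^2\varphi(\lambda,\operatorname{spec}X')\big]\,du.$$

We iterate this formula $k$ times. With $\lambda_j=u_j^*Au_j+g_j$, the Jacobians combine to
$$|\Delta(\lambda)|^2\,\mathbb E_{G'}\prod_{j=1}^k|\det(A_{E_k}+G'-\lambda_j)|^2.$$

Next, for any operator $T$ on $\mathbb C^{2k}\otimes E_k$, we have the duality
$$\mathbb E\det(T+I\otimes G')=\mathbb E\det(T+iQ\otimes I).$$
Indeed, the two sides equal $e^{\mathcal D_1/2N}\det T$ and $e^{-\mathcal D_2/2N}\det T$, where
$$\mathcal D_1=\sum_{a,b,i,j}\partial_{ai,aj}\,\partial_{bj,bi},\qquad\mathcal D_2=\sum_{a,b,i,j}\partial_{ai,bi}\,\partial_{bj,aj}.$$
These operators commute, and $(\mathcal D_1+\mathcal D_2)\det=0$ by antisymmetry of the determinant in its columns.

Put $w_j=\sqrt N(\lambda_j-z)$, so that $\lambda_j-\zeta=\ell_j$. The duality, followed by the shift $Q\mapsto Q-iL$, gives
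$$\mathbb E\prod_j|\det(A_{E_k}+G'-\lambda_j)|^2=e^{N\sum_j\operatorname{Re}\ell_j^2}\,\mathbb E\big[e^{iN\operatorname{Tr}QL}\det M_{E_k}(Q)\big].$$

Finally, let $\xi_j=u_j^*Bu_j$ and $x_j=\operatorname{Re}w_j$. The squared norm appearing at step $j$ is $\|B_{E_{j-1}}u_j\|^2-|\xi_j|^2$. The law of $g_j$ is $(2\pi)^{-1/2}e^{-Ng_j^2/2}dx_j$. Since $\ell_j=\xi_j+g_j$,
$$N\big(|\xi_j|^2-\tfrac12g_j^2+\operatorname{Re}\ell_j^2\big)=\tfrac N2(2\operatorname{Re}\xi_j+g_j)^2=\tfrac12\big(x_j+\operatorname{Re}\Xi(u_j)\big)^2.$$
Together with $|\Delta(\lambda)|^2=N^{-k(k-1)/2}|\Delta(w)|^2$, this gives (4.1). $\square$

### 4.2 Proof of Theorems 1.1 and 1.2

Apply (4.1) with $F(w)=f(\omega)$. On its support, $w\prec1$ and $|\Delta(w)|^2|\mathcal F_{E_k}(w)|\le e^{K^C}$.

By Proposition 3.1(i), for every $E$ and every $x\prec1$,
$$\int e^{(x+\operatorname{Re}\Xi)^2/2}\,d\nu_E\le e^{K^C}.$$
By the same bound, the nonnegative function $e^{(x+\operatorname{Re}\Xi)^2/2}-\chi(x+\operatorname{Re}\Xi)$ has negligible $\nu_E$-integral. We may therefore replace each exponential factor in (4.1) by $\chi$.

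Call $u_j$ *atypical* if $E_{j-1}$ is good but the conclusion of Proposition 3.1(iii) fails. For $|t|\le N^\delta$, the Cauchy–Schwarz inequality and parts (i) and (iii) give
$$\int_{\rm atypical}e^{t\operatorname{Re}\Xi}\,d\nu_{E_{j-1}}\le N^Ce^{t^2-N^{2/5}/2}.$$
So configurations containing an atypical vector contribute negligibly. For all other configurations, induction on $j$ shows that $E_j$ is good and that
$$d(E_j)=(\alpha\sigma_0)^j(1+o(1)),\qquad0\le j\le k.$$

We insert the asymptotics of Proposition 3.2, whose leading term now depends on $w$ only. We then integrate over $u_k,\dots,u_1$ in this order, using Proposition 3.1(ii) and restoring the atypical set at each step at negligible cost. The factors $e^{\pm\mathfrak p(w_j,\bar w_j)}$ cancel. The remaining constant is
$$\frac{(2\pi)^{k/2}(\alpha\sigma_0)^{k^2}}{(\alpha D)^{k^2/2}\sigma^{k(k-1)/2}}\prod_{j=1}^k\frac2{(2\pi)^{3/2}(\alpha\sigma_0)^{j-1}\sqrt{\alpha D}}=\frac{(\sigma_0/D)^{k(k+1)/2}}{\pi^k\sigma^{k(k-1)/2}}=\frac{\sigma^k}{\pi^k},$$
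by (2.4). Hence (4.1) equals
$$\int f(\omega)\big(\det[\mathsf K(\omega_i,\omega_j)]+o(1)\big)\,\sigma^k\,dw+o(1).$$
Since $d\omega=\sigma^kdw$, both theorems follow. $\square$

### 4.3 Proof of Theorem 1.3

In this subsection, constants may depend on the fixed $K$ and on $V$. We fix $k$ and put $t=N^{-\epsilon'}$, with $\epsilon'>0$ small. The sum defining $\mathcal I_N$ is at most $N^k\|f\|_\infty$, so events of probability $o(N^{-k})$ may be discarded.

*Step 1: extracting a Gaussian component.* Let $p=e^{-V}$. For a large fixed integer $J$, put
$$p_t=\sum_{j<J}\frac{(-t/2)^j}{j!}\,p^{(2j)}.$$
Differentiation in $t$ shows that $\|e^{t\partial^2/2}p_t-p\|_{L^1}=O(t^J)$. The function $p_t$ has integral $1$, first moment $0$ and second moment $1-t$.

By $(H_3)$, $|p_t-p|\le C_Jt(1+|x|)^{C_J}p$. Thus $0\le p_t\le2p$ on $[-t^{-c},t^{-c}]$ for some $c\in(0,1)$. Outside this interval, the integral of $(1+x^2)|p_t|$ is $O(t^J)$, because $p$ has all moments.

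Let $W'$ be the Wigner matrix built from the normalized restriction of $p_t$ to this interval, and let $G$ be an independent GUE matrix. The laws of $W_N$ and $W'+\sqrt t\,G$ are at total variation distance $O(N^2t^J)$. We choose $J$ so that this is $o(N^{-k})$. The usual net argument for matrices with bounded entries gives $\|W'\|\le C/t$ outside an event of probability $e^{-cN}$.

We shall apply Theorem 1.1, conditionally on $W'$, to
$$\hat A=(A+W')/\sqrt t.$$
Quantities attached to $\hat A$ carry a hat. Since $\operatorname{Im}\hat A=\operatorname{Im}A/\sqrt t$, the matrix $\hat A$ satisfies $(H_1)$ and $(H_2)$ with parameter $t^{-2}$. It remains to estimate $\hat v$ and $\hat\sigma$.

*Step 2: a global law.* Fix $z$ with $|z-z_N|\le N^{-1/6}$, and let $B,v,m$ be attached to $A$ and $\zeta=\Psi^{-1}(z)$. By Proposition 2.2, $v\ge c$. For Hermitian $H$ and $0\le s\le1-t$, put
$$S(H,s)=\begin{pmatrix}B+H+s\bar m&i(1-s)v\\i(1-s)v&B^*+H+sm\end{pmatrix}.$$
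Let $\phi(H,s)=(\mathrm{id}\otimes\operatorname{tr})\,S(H,s)^{-1}$, a $2\times2$ matrix. Formula (3.4) gives
$$\|S^{-1}\|\le\frac1{(1-s)v},\qquad\frac1N\|S^{-1}\|_{HS}^2=\frac{2|\phi_{12}|}{(1-s)v},\qquad\phi_0:=\phi(0,0)=\begin{pmatrix}\bar m&-iv\\-iv&m\end{pmatrix}.$$
Note that $\partial_sS=\phi_0\otimes I$. We claim that, outside an event of probability $e^{-N^{1/4}}$,
$$\|\phi(W',1-t)-\phi_0\|\le N^{-1/3}.\tag{4.2}$$

Let $H_s$ be a Hermitian Brownian motion such that $H_1$ is a GUE matrix, and put $\phi_s=\phi(H_s,s)$. By Itô's formula,
$$d\phi_s=d\mathcal M_s+(\mathrm{id}\otimes\operatorname{tr})\big[S^{-1}((\phi_s-\phi_0)\otimes I)S^{-1}\big]\,ds,$$
where $\mathcal M$ is a martingale with quadratic variation $O(N^{-2}t^{-4})$. As long as $\|\phi_s-\phi_0\|\le v$, the drift has norm at most $C\|\phi_s-\phi_0\|/(1-s)$.

By Doob's inequality, $\sup_s\|\mathcal M_s\|\le N^{-1/2}$ outside an event of probability $O(N^{-1}t^{-4})$. When this bound holds, Gronwall's lemma and continuity give $\sup_s\|\phi_s-\phi_0\|\le t^{-C}N^{-1/2}$. Since $\|\phi_s\|\le C/t$ always, we get
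$$\|\mathbb E\phi_{1-t}-\phi_0\|\le t^{-C}N^{-1/2}.$$

We now replace the real variables defining $H_{1-t}$ by those of $W'$, one at a time. Their first two moments agree up to $O(t^J)$, and their third absolute moments are bounded. The third derivative of $\phi$ in any one of them is $O(N^{-5/2}t^{-4})$. Hence the expectation changes by $O(N^{-1/2}t^{-4})$ in total.

Finally, changing one row and column of $W'$ changes $S^{-1}$ by a matrix of bounded rank, and so changes $\phi$ by $O(1/(Nt))$. The Azuma–Hoeffding inequality proves (4.2), provided $\epsilon'$ is small.

*Step 3: comparison of the deterministic equivalents.* Put
$$\hat\zeta=(\zeta-(1-t)\bar m)/\sqrt t,\qquad\hat B=\hat A-\hat\zeta.$$
After rescaling, (4.2) reads
$$\operatorname{tr}(\hat B^*\hat B+tv^2)^{-1}=1+O(N^{-1/3}),\qquad\operatorname{tr}(\hat B^*\hat B+tv^2)^{-1}\hat B^*=\sqrt t\,\bar m+O(N^{-1/3}).$$
The function $r\mapsto1/\operatorname{tr}(\hat B^*\hat B+r)^{-1}$ has derivative at least $1$. Therefore
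$$\hat v(\hat\zeta)^2=tv^2+O(N^{-1/3}),\qquad\hat\Psi(\hat\zeta)=z/\sqrt t+O(t^{-C}N^{-1/3}).$$
By Proposition 2.2 for $\hat A$,
$$\sqrt t\;\hat\Psi^{-1}(z/\sqrt t)=t\,\Psi^{-1}(z)+(1-t)z+O(t^{-C}N^{-1/3}).\tag{4.3}$$

We use (4.3) at the three points $z_N$, $z_N+N^{-1/6}$ and $z_N+iN^{-1/6}$. Proposition 2.2 also shows that $\hat v^2\ge ct$ at $\hat\Psi^{-1}(z/\sqrt t)$ throughout the disc $|z-z_N|\le N^{-1/6}$. By Lemma 2.1, both inverse functions in (4.3) then have second derivatives $O(t^{-C})$ on this disc. Taking finite differences, we obtain
$$\hat\sigma(z_N/\sqrt t)=t\,\sigma(z_N)+O(t^{-C}N^{-1/6})=t\,\sigma(z_N)(1+o(1)).$$

For $\epsilon'$ small enough, $\hat A$ and $z_N/\sqrt t$ therefore satisfy the hypotheses of Theorem 1.1, outside an event of probability $o(N^{-k})$. If $\lambda$ is an eigenvalue of $A+W'+\sqrt t\,G$, then $\lambda/\sqrt t$ is an eigenvalue of $\hat A+G$, and
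$$\sqrt{N\hat\sigma(z_N/\sqrt t)}\;\frac{\lambda-z_N}{\sqrt t}=(1+o(1))\sqrt{N\sigma(z_N)}\,(\lambda-z_N).$$
A dilation by $1+o(1)$ changes $f$ by at most $o(1)$ times a fixed nonnegative function of $C_c(\mathbb C^k)$, to which Theorem 1.1 also applies. Since that theorem is uniform in the deformation, we may average over $W'$. This proves (1.1) for $W_N+A_N$. $\square$

## References

1. I. Afanasiev, M. Shcherbina, T. Shcherbina, *Universality of the second correlation function of the deformed Ginibre ensemble*, arXiv preprint (2024).
2. P. Biane, *On the free convolution with a semi-circular distribution*, Indiana Univ. Math. J. 46 (1997).
3. E. Brézin, S. Hikami, *Intersection theory from duality and replica*, Comm. Math. Phys. 283 (2008).
4. A. Campbell, G. Cipolloni, L. Erdős, H. C. Ji, *On the spectral edge of non-Hermitian random matrices*, arXiv preprint (2024).
5. M. Capitaine, S. Péché, *Fluctuations at the edges of the spectrum of the full rank deformed GUE*, arXiv:1402.2262.
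6. G. Cipolloni, L. Erdős, D. Schröder, *Edge universality for non-Hermitian random matrices*, Probab. Theory Related Fields 179 (2021).
7. S. Dubova, K. Yang, *Bulk universality for complex eigenvalues of real non-symmetric random matrices with iid entries*, arXiv preprint (2024).
8. A. Edelman, E. Kostlan, M. Shub, *How many eigenvalues of a random matrix are real?*, J. Amer. Math. Soc. 7 (1994).
9. L. Erdős, S. Péché, J. A. Ramírez, B. Schlein, H.-T. Yau, *Bulk universality for Wigner matrices*, Comm. Pure Appl. Math. 63 (2010).
10. Y. V. Fyodorov, B. A. Khoruzhenko, *Systematic analytical approach to correlation functions of resonances in quantum chaotic scattering*, Phys. Rev. Lett. 83 (1999).
11. Y. V. Fyodorov, H.-J. Sommers, *Random matrices close to Hermitian or unitary: overview of methods and results*, J. Phys. A 36 (2003).
12. A. Guionnet, J. Huang, X. Wang, *Bulk universality for polynomials of Wigner matrices*, arXiv:2612.10014.
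13. F. Haake, F. Izrailev, N. Lehmann, D. Saher, H.-J. Sommers, *Statistics of complex levels of random matrices for decaying systems*, Z. Phys. B 88 (1992).
14. B. C. Hall, C.-W. Ho, *The Brown measure of the sum of a self-adjoint element and an imaginary multiple of a semicircular element*, Lett. Math. Phys. 112 (2022).
15. D.-Z. Liu, L. Zhang, *Repeated erfc statistics for deformed GinUEs*, arXiv preprint (2024).
16. A. Maltsev, M. Osman, *Bulk universality for complex non-Hermitian matrices with independent and identically distributed entries*, arXiv preprint (2023).
17. M. Osman, *Universality for weakly non-Hermitian matrices: bulk limit*, arXiv preprint (2023).
18. P. von Soosten, S. Warzel, *Random characteristics for Wigner matrices*, Electron. Commun. Probab. 24 (2019).
19. T. Tao, V. Vu, *Random matrices: universality of local spectral statistics of non-Hermitian matrices*, Ann. Probab. 43 (2015).
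20. L. Zhang, *Bulk universality for deformed complex Ginibre ensembles*, arXiv preprint (2024).
21. P. Zhong, *Brown measure of the sum of an elliptic operator and a free random variable in a finite von Neumann algebra*, arXiv preprint (2021).
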